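# Significance and detection limits of collective seabed oscillations in unknown red noise, with reference to Duck, N.C., U.S.A.

Claude

*Autonomous unpublished manuscript*

## Abstract

A multichannel singular spectrum analysis (MSSA) by Magar et al. (2011) found no collective interannual oscillation at Duck, and linked several intra-annual seabed cycles to the North Atlantic Oscillation. Their published loadings are shown here to imply that the channels they analysed differ from a rotation of the three forcing records by less than 1% in root mean square. The behaviour of the seabed was therefore not tested. A test is then constructed that uses all bathymetric locations and needs no prefiltering, fitted noise model or surrogates. Two properties are proved. 1) Its false alarm probability is at most the nominal level for every record length, every number of locations and every superposition of Gaussian red noise modes, including random walks. 2) Under a growth condition on the effective number of spatial degrees of freedom, it asymptotically detects every sinusoid whose energy exceeds an explicit threshold. No test can lower that threshold by a constant factor, even if it is given the full space-time covariance of the noise. Monte Carlo MSSA has neither guarantee. A test of dependence between seabed and forcing follows as a corollary. All results are analytical, and the surveys have not been reprocessed.

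## 1 Introduction

Long beach surveys contain few cycles of any interannual pattern, but they sample those cycles at very many locations. Bed levels also have memory, so irregular forcing can produce slow fluctuations that resemble oscillations. Before a cycle is attributed to a physical mechanism, it has to be distinguished from this background, whose temporal and spatial correlations are unknown.

Magar et al. (2011) studied this question at Duck. They combined the bathymetry with the North Atlantic Oscillation (NAO), monthly wave heights (MWH) and mean water levels (MWL), reduced the data to three principal components (PCs), and applied MSSA. Annual and semi-annual cycles were assigned to MWH and five further pairs to the NAO. No collective interannual pattern appeared. Ruessink et al. (2003), on the other hand, had described interannual bar migration at several sites, including Duck, by a single complex mode.

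The standard significance test in this setting is Monte Carlo SSA (Allen and Smith, 1996), extended to many channels by Allen and Robertson (1996). Groth and Ghil (2015) reduced its false alarms by a Procrustes rotation and pointed out the risks of compressing the data into a few PCs. Golyandina (2019) added control of multiple testing when the noise parameters are known, and noted that estimating them can make the test liberal or conservative.

The statistical literature gives guarantees under other assumptions. The test of Fisher (1929) is exact for one series in white noise. Detection limits in white noise were studied by Juditsky and Nemirovski (2015) and Cai et al. (2016). Cerovecki et al. (2020) found the limiting null law of the largest periodogram ordinate of a stationary functional series, and Wu and Zhou (2020) gave an asymptotic test for one series in nonstationary noise. None of these combines a guaranteed level at finite record length with optimal sensitivity under unknown multichannel red noise. That combination is the main result here.

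Sect. 2 describes the model and the tests. The results are stated in Sect. 3, discussed in Sect. 4 and summarised in Sect. 5. The proofs are in the Appendix.

## 2 Summary of data and techniques

### 2.1 The record and the noise model

The record is an $N\times L$ matrix $X$, with one row $X_t$ per time step and one column per location. At Duck $L=1125$ and $N=299$, or $N=228$ for the period shared with the forcings. Below, $\|\cdot\|$ is the Frobenius norm, $\|\cdot\|_{\rm op}$ is the operator norm, and $A\preceq B$ means that $B-A$ is positive semidefinite.

The record is called **red noise** if
$$X_t=\bar X+\sum_q a_q\,\xi_q(t),\qquad \xi_q(t)=\phi_q\,\xi_q(t-1)+\epsilon_q(t),\qquad 0\le\phi_q\le1, \tag{1}$$
where the $\epsilon_q(t)$ are independent standard normal variables. The modes $\xi_q$ are independent. Each is stationary if $\phi_q<1$ and is a random walk if $\phi_q=1$. The mean bed $\bar X$, the finite number of modes, the coefficients $\phi_q$ and the patterns $a_q\in\mathbb R^L$ are all unknown. The patterns need not be orthogonal. The usual null hypothesis of Monte Carlo MSSA, with one red AR(1) process per PC, is a special case.

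Frequencies are written $\omega_\nu=\pi\nu/N$, so that $\nu$ counts half cycles in the record. The spectral matrix of (1) is
$$F_\nu=\sum_q d_\nu(\phi_q)\,a_qa_q^T,\qquad d_\nu(\phi)=\frac1{(1-\phi)^2+4\phi\sin^2(\omega_\nu/2)}.$$
Since $\sin z$ increases and $\sin z/z$ decreases on $(0,\pi/2]$,
$$F_{\nu'}\preceq F_\nu\preceq(\nu'/\nu)^2F_{\nu'}\qquad(0<\nu\le\nu'\le N). \tag{2}$$

A **collective oscillation** is an added term $\Phi_\nu A$. Here $\Phi_\nu$ is the $N\times2$ matrix with rows
$$\sqrt{2/N}\,\big(\cos\omega_\nu(t-\tfrac12),\ \sin\omega_\nu(t-\tfrac12)\big),$$
and $A$ is any $2\times L$ matrix. Each location has its own amplitude and phase, so standing and travelling patterns are both included. The *energy* $\|A\|^2$ is $N/2$ times the sum of the squared amplitudes.

### 2.2 Tests at one frequency

Let $c_i(t)=\sqrt{2/N}\cos\omega_i(t-\frac12)$ for $1\le i<N$. These vectors are orthonormal and orthogonal to constants. Without looking at $X$, choose:

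- a *core* of consecutive indices, the smallest being $j$;
- an $N\times2$ *target* $T$, with orthonormal columns in the span of the core cosines;
- $k\ge3$ *reference* indices outside the core.

Let $R$ have columns $\max(1,i/j)\,c_i$, one for each reference index $i$. Let $J$ contain the core and reference indices, and set
$$\delta=\frac2\pi\max\Big\{\sum_{i\in J,\ i\text{ even}}\frac1i,\ \sum_{i\in J,\ i\text{ odd}}\frac1i\Big\},$$
$$Z=T^TX,\qquad W=R^TX,\qquad S=\frac{1+\delta}k\,W^TW.$$

Put $g(u)=u-\log(1+u)$. For a positive semidefinite matrix $F$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, define
$$\psi(F,y)=\max\Big\{2\sum_i\lambda_iu_i:\ u_i\ge0,\ \sum_ig(u_i)\le y\Big\}. \tag{3}$$
For $F\ne0$ the maximiser is $u_i=\lambda_i/(z-\lambda_i)$, where $z>\lambda_1$ makes the constraint an equality. Evaluating $\psi$ thus requires one scalar equation to be solved.

Given a level $\alpha_0\in(0,1)$, let $v>0$ solve $(1+v)(1+2v/k)^{-k/2}=\alpha_0$. The **adaptive test** rejects red noise when
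$$\|Z\|^2>2\operatorname{tr}S+\psi\big(S,g(v)\big). \tag{4}$$
A simpler **pooled test**, useful for short records with few dominant patterns, rejects when
$$\|Z\|^2>\big(\alpha_0^{-2/k}-1\big)\,k\operatorname{tr}S. \tag{5}$$

### 2.3 Scan over unknown frequencies

For each integer $n\ge4$ put $h=\lceil\log n\rceil$ and $k=\lceil n^{2/3}\rceil$, and retain those $n$ with $n+h+k<N$. At each grid point $\nu'=n+l/h$, $l=0,\dots,h-1$, proceed as follows.

1. Take the integers within distance $h$ of $\nu'$ as the core, and the next $k$ integers above them as references.
2. Choose $T$ so that its span contains the projections of the columns of $\Phi_{\nu'}$ onto the core cosines.
3. Apply (4) with $\alpha_0=\alpha/(hn\log^2n)$.

The **scan** rejects if any of these tests rejects.

## 3 Results

### 3.1 Content of the published MSSA channels

Let $P$ be the $N\times3$ matrix of normalised forcings and $B$ the normalised bathymetry. Let $s_1\ge s_2\ge\cdots$ be the singular values of $[P\ B]$, with $s_3>0$. Let $K$ contain its first three PCs, with norms $s_1,s_2,s_3$. Finally, let $H$ be the $3\times3$ matrix of forcing loadings in the first three right singular vectors.

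**Proposition 1.** *Suppose $e=3-\|H\|^2<1$. There is an orthogonal matrix $O$ such that*
$$\|K-PO\|^2\le\big(1-\sqrt{1-e}\big)^2\|K\|^2+e\,s_4^2. \tag{6}$$
*Regression of any one of the three PCs on $P$ leaves at most a fraction $e/(1-e)$ of its variance unexplained.*

Table 3 of Magar et al. (2011) gives, for the full bathymetry,
$$H=\begin{pmatrix}0.998&-0.067&-0.012\\0.067&0.998&0.0005\\-0.012&0.001&-0.999\end{pmatrix}.$$
Allowing for rounding,
$$\|H\|^2\ge2(0.9975^2+0.0665^2+0.0115^2)+0.9985^2>2.9961,$$
so $e<0.0039$. The three components are reported to resolve 98.25% of the variance, whence $s_4^2\le0.018\|K\|^2$. This bound also holds if the percentage was computed from unsquared singular values. Therefore
$$\|K-PO\|<0.009\,\|K\|.$$
Each channel, however it is scaled, also has more than 99.6% of its variance explained by the forcings.

An orthogonal mixing of channels multiplies the MSSA trajectory matrix by an orthogonal matrix, leaving its spectrum and its common time series unchanged. The published analysis is thus an MSSA of the forcings, with an input perturbation below 1%. This is consistent with the weighting used: each bed series was divided by 1125, which divides its variance by $1125^2$. Neither the cycles found nor the absence of others can be ascribed to the seabed on that evidence.

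### 3.2 Significance at every record length

**Theorem 2.** *For every $N$ and $L$ and every red noise (1):*

*(a) The adaptive test rejects with probability at most $\alpha_0$. So does the pooled test if $\alpha_0\le1/8$. Both statements remain true after adding to $X$ any deterministic matrix $\mu$ with $T^T\mu=0$.*

*(b) The scan rejects with probability at most $\alpha$.*

There may be more locations than surveys, and the memory of the bed may exceed the length of the record. Trends and seasonal cycles are accommodated in (a) by widening the core and choosing $T$ orthogonal to them.

### 3.3 The weakest detectable collective oscillation

Let $r_\nu=(\operatorname{tr}F_\nu)^2/\|F_\nu\|^2\le L$ be the effective number of spatial degrees of freedom (Bretherton et al., 1999).

**Theorem 3.** *Fix $\alpha,\eta\in(0,1)$. Let $n\to\infty$ with $n\le0.9N$. The number of locations and the red noise, assumed nonzero, may change arbitrarily with $n$.*

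*(a) Suppose $n\le\nu<n+1$ and $r_\nu=o(n^{2/3}/\log n)$. If an oscillation $\Phi_\nu A$ is added with*
$$\|A\|^2\ge(1+\eta)\,\psi(F_\nu,\log\nu),$$
*then, with probability tending to one, the scan rejects at a grid point within $1/h$ of $\nu$.*

*(b) Take any tests based on the record with its time mean removed, and having level $\alpha$ for the given noise. They may depend on all the parameters in (1). There are oscillations with $n\le\nu\le n+2n/\log n$ and*
$$\|A\|^2\ge(1-\eta)\,\psi(F_\nu,\log\nu)$$
*against which their power is at most $\alpha+o(1)$. No condition on $r_\nu$ is needed here.*

Under the condition in (a), $\psi(F_\nu,\log\nu)$ is therefore the minimax detection boundary, including its constant. Ignorance of the noise and the requirement of validity at every $N$ cost nothing at this order.

Lemma 7 below gives two limiting cases:
$$\psi(F,\log\nu)\sim\begin{cases}2\|F\|_{\rm op}\log\nu,&\|F\|^2/\|F\|_{\rm op}^2\ll\log\nu,\\[2pt] \|F\|\sqrt{8\log\nu},&\|F\|^2/\|F\|_{\rm op}^2\gg\log\nu.\end{cases}$$
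Between them the boundary depends on the whole spatial spectrum through (3).

For example, if $F=\lambda I$ and $\log\nu\ll L\ll\nu^{2/3}/\log\nu$, the required energy per location is about $\lambda\sqrt{8\log\nu/L}$. A single location requires $2\lambda\log\nu$. The scan can thus find a widespread pattern that is far below the detection limit at each location.

### 3.4 Dependence on the potential forcings

Test (4) can be applied in two directions. In the first, $X$ is the bathymetry and $T$ is built from a forcing record alone, for instance from one of its SSA pairs projected onto a core. In the second, $X$ is the forcing and $T$ is built from the bathymetry alone. In each case the core and references are chosen without using $X$, and $T$ is made orthogonal to all seasonal cycles.

**Corollary 4.** *Suppose the two records are independent and at least one is a seasonal cycle plus red noise. The probability that both tests reject is at most $\alpha_0$.*

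*Proof.* Condition on the other record and apply Theorem 2(a) to the red one. ∎

If the forcing anomalies are red, this guarantee holds for an arbitrary seabed, including a nonlinear, nonstationary or self-organised one.

## 4 Discussion

### 4.1 Sensitivity to the assumptions

Any fixed linear transformation of the locations preserves (1). Subregions and spatial weights may therefore be chosen in advance without affecting validity.

Departures from the red spectrum can also be allowed for. Suppose the mean-removed record is Gaussian, with covariance between $\Sigma/\kappa$ and $\Sigma$ for some red noise covariance $\Sigma$. Multiplying $S$ by $\kappa$ restores Lemma 6 below, and hence Theorem 2.

Several limitations remain. The proofs use Gaussianity, and the tests are conservative at finite $N$. Theorem 3 is asymptotic and concerns fixed frequencies, whereas bar cycles may drift. Whether its condition on $r_\nu$ can be removed is not settled here.

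### 4.2 Comparison with previous studies

Several ingredients have precedents:

- Comparing a spectral line with neighbouring power is classical (e.g. Thomson, 1982).
- The near diagonalisation of AR(1) covariances by cosines is well known (Jain, 1979). Müller and Watson (2008) used cosines for inference on persistent series.
- Using one-channel critical values for pooled sums of squares, as in (5), goes back to Greenhouse and Geisser (1959).
- For known $F$, the quantity $2\operatorname{tr}F+\psi(F,y)$ is a Chernoff threshold in its entropy form (cf. Ahmadi-Javid, 2012). It refines the bound of Laurent and Massart (2000).
- The lower bound uses the standard truncated second moment method. Related problems with known noise were treated by Ingster and Lepski (2003) and Gayraud and Ingster (2012). Chhor et al. (2022) obtained rates for sparse signals under known unequal variances.

Two steps go beyond these. Lemmas 5 and 6 replace the approximation of a locally flat spectrum by inequalities that hold for the whole class (1). Sect. A.4 then shows that a sample matrix of rank at most $k$ can replace the unknown $L\times L$ matrix in the Chernoff threshold, at an explicit cost independent of $L$.

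Cerovecki et al. (2020) allow non-Gaussian noise, but their calibration is asymptotic and assumes stationarity. Theorem 2 holds at every $N$ and includes random walks. Theorem 3 adds optimality over all tests, for spatial spectra that may change with $N$.

### 4.3 Implications for Duck

As an example of a design, take $N=299$ steps of 30 days and $T=[c_{15}\ c_{16}]$. This covers periods of about 3.1 to 3.3 years, around the bar return period south of the pier quoted by Magar et al. (2011). With references 9–14 and 17–22, one has $k=12$ and $\delta<0.322$. By (5), the rule
$$\|Z\|^2>0.86\,\|W\|^2$$
has false alarm probability at most 5% under every model (1), using all 1125 locations. That period was itself suggested by Duck data, so a confirmatory analysis should use later surveys or share the level among several bands.

Proposition 1 removes the apparent conflict with Ruessink et al. (2003). It does not show that the seabed is unrelated to the NAO. Corollary 4 provides a way of testing that relation, although a rejection would not establish causation.

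## 5 Summary and Conclusions

The collective analysis of Magar et al. (2011) was shown to describe the forcing records. A replacement was constructed whose significance level is guaranteed for arbitrary multichannel Gaussian red noise at any record length. When the effective spatial dimension is $o(\nu^{2/3}/\log\nu)$, it attains the detection boundary $\psi(F_\nu,\log\nu)$, which cannot be improved even when the noise is known. Its application to the surveys remains to be carried out.

## Appendix A. Description of methods and proofs

### A.1 The prefilter: proof of Proposition 1

Write the three forcing rows of the full matrix of right singular vectors as $[H\ H']$. They are orthonormal, so $\|H'\|^2=e$ and the singular values of $H$ lie in $[\sqrt{1-e},1]$. The singular value decomposition gives
$$P=KH^T+P',\qquad K^TP'=0,\qquad\|P'\|^2\le e\,s_4^2.$$
Take the polar decomposition $H=O|H|$. Then $PO-K=K(|H|-I)+P'O$. The two terms are orthogonal, which proves (6).

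With $D=\operatorname{diag}(s_1,s_2,s_3)$, we also have
$$\|PH^{-T}D^{-1}-KD^{-1}\|^2\le\frac{e\,s_4^2}{(1-e)s_3^2}\le\frac e{1-e}.$$
The columns of $KD^{-1}$ are the PCs with unit norm, so the regression statement follows. ∎

### A.2 Covariance inequalities

**Lemma 5.** *Let $X$ be red noise.*

*(a) The joint covariance of $(c_i^TX)_{i\in J}$ lies between $(1+\delta)^{-1}\bigoplus_{i\in J}F_i$ and $\bigoplus_{i\in J}F_i$.*

*(b) Let $J'$ be a set of even integers in $(0,N)$, and let $\delta'=\sum_{\nu\in J'}1/\nu$. The covariance of the mean-removed record is at least $(1+\delta')^{-1}\sum_{\nu\in J'}\Phi_\nu\Phi_\nu^T\otimes F_\nu$.*

*Proof.* Covariances add over modes, so it suffices to treat one scalar mode. As $\phi\uparrow1$, the covariance of the increments tends to the identity. The covariance of the mean-removed record therefore tends to that for a random walk, and we may assume $\phi<1$.

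Let $\Delta$ be the tridiagonal matrix with diagonal $(1,2,\dots,2,1)$ and off-diagonal entries $-1$. The inverse covariance of the mode is
$$Q=Q_0+\beta(\mathbf e_1\mathbf e_1^T+\mathbf e_N\mathbf e_N^T),\qquad Q_0=(1-\phi)^2I+\phi\Delta,\qquad\beta=\phi(1-\phi),$$
where $\mathbf e_t$ are coordinate vectors. Also $Q_0c_i=c_i/d_i$, and the arithmetic-geometric mean inequality gives
$$\beta d_\nu\le\frac1{4\sin(\omega_\nu/2)}. \tag{7}$$
For any matrix $V$ and any $\gamma>0$,
$$V^TQV\preceq\gamma I\quad\Longleftrightarrow\quad Q^{-1}\succeq VV^T/\gamma, \tag{8}$$
because both sides say that $\|Q^{1/2}V\|_{\rm op}^2\le\gamma$.

(a) The upper bound follows from $Q^{-1}\preceq Q_0^{-1}$. For the lower bound, let $V$ have columns $\sqrt{d_i}\,c_i$, $i\in J$. Split $V^T\mathbf e_1=b_++b_-$ into its even-index and odd-index parts. Since $c_i(N)=(-1)^ic_i(1)$,
$$V^TQV=I+2\beta(b_+b_+^T+b_-b_-^T).$$
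The vectors $b_\pm$ are orthogonal. By (7), index $i$ contributes to the corresponding $2\beta\|b_\pm\|^2$ the amount
$$\frac4N\beta d_i\cos^2\frac{\omega_i}2\le\frac1N\cot\frac{\omega_i}2\le\frac2{\pi i}.$$
Hence (8) applies with $\gamma=1+\delta$.

(b) The columns of $\Phi_\nu$, $\nu\in J'$, are orthonormal and orthogonal to constants. They are eigenvectors, with eigenvalue $4\sin^2(\omega_\nu/2)$, of the periodic matrix $\Delta+(\mathbf e_1-\mathbf e_N)(\mathbf e_1-\mathbf e_N)^T\succeq\Delta$. For $V=[\sqrt{d_\nu}\,\Phi_\nu]_{\nu\in J'}$ it follows that $V^TQ_0V\preceq I$.

The boundary term in $V^TQV$ is positive semidefinite, with trace
$$\sum_{\nu\in J'}\frac{4\beta d_\nu}N\le\sum_{\nu\in J'}\frac1{N\sin(\omega_\nu/2)}\le\delta'.$$
Apply (8) and project off the constants. ∎

**Lemma 6.** *In the setting of Theorem 2(a), $Z$ is centred with covariance at most $I_2\otimes F_j$. Moreover, jointly with $Z$ in distribution,*
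$$\sqrt{1+\delta}\,W=W_0+W_1,$$
*where $W_0$ has $k$ independent $\mathcal N(0,F_j)$ rows and is independent of $(Z,W_1)$.*

*Proof.* By (2), $F_i\preceq F_j$ on the core, and $\max(1,i/j)^2F_i\succeq F_j$ on the references. Lemma 5(a) then gives the bound for $Z$. It also shows that the covariance of $(Z,\sqrt{1+\delta}\,W)$ is at least $0\oplus(I_k\otimes F_j)$. Give $(Z,W_1)$ the remaining covariance and the mean. ∎

### A.3 The threshold function

**Lemma 7.** *Let $y=g(v)>0$, and let $F,F'\succeq0$.*

*(i) $\psi(F,y)=\max\{2\operatorname{tr}FU:\ U\succeq0,\ \operatorname{tr}g(U)\le y\}$. In particular, $\psi$ is monotone and homogeneous in $F$.*

*(ii) $\psi(F,y)$ is nondecreasing in $y$, and $\psi(F,y)/y$ is nonincreasing.*

*(iii) $\psi(F,y)$ lies between the maximum and the sum of $2y\|F\|_{\rm op}$ and $\sqrt{8y}\,\|F\|$.*

*(iv) $\psi(F',y)\le\psi(F,y)+2v\|F'-F\|$.*

*Proof.* Part (i) follows from von Neumann's trace inequality. Part (ii) follows from $g(\theta u)\le\theta g(u)$ for $0\le\theta\le1$.

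For the lower bounds in (iii), use $g(u)\le\min(u,u^2/2)$. Take either $u=(y,0,\dots)$ or $u_i=\sqrt{2y}\,\lambda_i/\|F\|$. For the upper bound, $e^s\ge1+s+s^2/2$ gives $g(s+s^2/2)\ge s^2/2$ for $s\ge0$. Hence $u\le g(u)+\sqrt{2g(u)}$, and the Cauchy–Schwarz inequality finishes the argument.

Finally, $g(u)/u^2=\int_0^1s(1+su)^{-1}ds$ is decreasing. Every feasible $u_i$ is at most $v$, so $\sum u_i^2\le v^2\sum g(u_i)/g(v)\le v^2$. Now (iv) follows from (i). ∎

### A.4 Significance levels: proof of Theorem 2

Put $F=F_j$, with eigenvalues $\lambda_i$. If $F=0$, then $Z=0$ and neither test rejects. Assume $F\neq0$.

**Adaptive test.** By continuity there is $s\in(0,1/(2\lambda_1))$ for which
$$u_i=\frac{2s\lambda_i}{1-2s\lambda_i}\qquad\text{satisfies}\qquad\sum_ig(u_i)=g(v).$$
Let $U$ have eigenvalues $u_i$ in the eigenbasis of $F$. By Lemma 7(i), the right side of (4) is at least $2\operatorname{tr}S(I+U)$. Markov's inequality gives
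$$\Pr(\text{reject})\le\mathbb E\exp\{s\|Z\|^2-2s\operatorname{tr}S(I+U)\}.$$

For a standard normal $\zeta$, any real $b$ and $a\ge0$,
$$\mathbb E\,e^{-a(\zeta+b)^2}=(1+2a)^{-1/2}e^{-ab^2/(1+2a)}\le(1+2a)^{-1/2}.$$
Condition on $(Z,W_1)$ in Lemma 6 and apply this to each coordinate of $W_0$ in the eigenbasis of $F$. Since $2s\lambda_i(1+u_i)=u_i$,
$$\mathbb E\big[e^{-2s\operatorname{tr}S(I+U)}\mid Z,W_1\big]\le\prod_i(1+2u_i/k)^{-k/2}.$$
The covariance bound on $Z$ gives
$$\mathbb E\,e^{s\|Z\|^2}=\det(I-2s\operatorname{Cov}Z)^{-1/2}\le\prod_i(1+u_i).$$
Therefore
$$\Pr(\text{reject})\le\exp\Big\{-\sum_ig_k(u_i)\Big\},\qquad g_k(u)=\frac k2\log\Big(1+\frac{2u}k\Big)-\log(1+u).$$

Both $g_k$ and $g$ vanish at zero, and
$$\frac{g_k'(u)}{g'(u)}=\frac{1-2/k}{1+2u/k} \tag{9}$$
is positive and decreasing. Thus $g_k/g$ is decreasing. Also $g_k$ increases to infinity, so $v$ is well defined. Since $u_i\le v$,
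$$\sum_ig_k(u_i)\ge\frac{g_k(v)}{g(v)}\sum_ig(u_i)=g_k(v)=\log(1/\alpha_0).$$
This proves the claim for (4). Part (b) follows by a union bound, since $\sum_{n\ge4}1/(n\log^2n)\le1/\log3<1$.

**Pooled test.** Anderson's (1955) inequality states that translating a centred Gaussian vector cannot increase its probability of lying in a symmetric convex set. Apply it first to remove $W_1$, and then to increase the covariance of $Z$ to $I_2\otimes F$. The rejection probability is at most
$$p=\Pr\Big\{\sum_i\lambda_i(E_i-G_i)>0\Big\}.$$
Here all variables are independent, the $E_i$ are standard exponential, and $G_i\sim(\alpha_0^{-2/k}-1)\chi_k^2/2$. Scale so that $\lambda_1=1$, and set $\lambda_2=0$ if $L=1$.

We have $\mathbb Ee^{-G_i}=\alpha_0$, so Jensen's inequality gives $\mathbb Ee^{-sG_i}\le\alpha_0^s$ for $0\le s\le1$. Let $\tau$ be the positive root of $\alpha_0^\tau=1-\tau$. Since $8^{-0.8}<0.2$, it lies in $(0.8,1)$. By convexity,
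$$\mathbb Ee^{s(E_i-G_i)}\le\frac{\alpha_0^s}{1-s}\le1\qquad(0\le s\le\tau). \tag{10}$$

If $\lambda_2\le\tau$, use $\Pr(E_1>z)\le e^{-z}$, valid for all real $z$, together with (10). This gives $p\le\alpha_0$.

If $\lambda_2>\tau$, use instead
$$\Pr(E_1+\lambda_2E_2>z)\le\frac{e^{-\tau}}{1-\tau}\,e^{-\tau z}.$$
This is trivial for $z<0$, and follows for $z\ge0$ by maximising $(1+z)e^{-(1-\tau)z}$. With (10) it yields
$$p\le\frac{e^{-\tau}}{1-\tau}\,\alpha_0^{\tau+\tau\lambda_2}\le e^{-\tau}\alpha_0^{\tau^2}.$$
The last expression is at most $\alpha_0$ when $-(1-\tau)\log(1-\tau)\le\tau^2/(1+\tau)$. For $\tau\ge0.8$ the left side is below $0.33$ and the right side is above $0.35$. ∎

### A.5 Detection: proof of Theorem 3(a)

Write $F=F_\nu$, $\ell=\log n$, $\Psi=\psi(F,\ell)$ and $\mathcal E=\|A\|^2\ge(1+\eta)\Psi$. Lemma 7(iii) and the condition on $r_\nu$ give
$$\|F\|_{\rm op}\le\frac\Psi{2\ell},\qquad\|F\|\le\frac\Psi{\sqrt{8\ell}},\qquad\ell\,n^{-1/3}\operatorname{tr}F=o(\Psi). \tag{11}$$
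Use the grid point with $\nu'\le\nu<\nu'+1/h$. There $\log(1/\alpha_0)\sim\ell$. Since $k/\ell\to\infty$, (9) implies $v\sim g(v)\sim\ell$.

**The target captures the signal.** Let $b\in\mathbb R^2$ be a unit vector. Then $\Phi_\nu b$ is a sinusoid of amplitude $\sqrt{2/N}$. Summing a geometric series gives $\|\Phi_\nu b\|^2=1+O(1/n)$. The phases at $\nu$ and $\nu'$ differ by at most $\pi/h$, so $\|(\Phi_\nu-\Phi_{\nu'})b\|\le\sqrt2\pi/h$.

For $i$ outside the core, another geometric sum gives
$$|c_i^T\Phi_{\nu'}b|\le\frac1N\sum_\pm\frac1{|\sin((\omega_{\nu'}\pm\omega_i)/2)|}\le\frac2{|\nu'-i|}.$$
The same bound holds for the constant unit vector, with $i=0$. The squared norm outside the core is therefore $O(1/h)$. Hence $\|(I-TT^T)\Phi_\nu\|_{\rm op}=O(h^{-1/2})$, and
$$\|T^T\Phi_\nu A\|^2=(1+o(1))\mathcal E.$$

**The statistic.** Let $Z^\circ$ and $W^\circ$ be the noise parts of $Z$ and $\sqrt{1+\delta}\,W$. All indices in $J$ are $n+O(k)$. By (2) and Lemma 5(a), both covariances lie between $(1-\varepsilon)I\otimes F$ and $(1+\varepsilon)I\otimes F$, where $\varepsilon=O(n^{-1/3})$.

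Thus $\|Z^\circ\|^2$ has mean at least $2(1-\varepsilon)\operatorname{tr}F$ and variance $O(\|F\|^2)$. The cross term between signal and noise is centred, with variance $O(\mathcal E\|F\|_{\rm op})$. By (11) and Chebyshev's inequality,
$$\|Z\|^2\ge2\operatorname{tr}F+\mathcal E-o_P(\mathcal E). \tag{12}$$

**The threshold.** Write $S=(W^\circ+C)^T(W^\circ+C)/k$, where the signal contribution satisfies $\|C\|^2=O(\mathcal E)$. The same mean and variance estimates give
$$\operatorname{tr}S\le\operatorname{tr}F+o_P(\mathcal E). \tag{13}$$

Put $S^\circ=W^{\circ T}W^\circ/k$, so that $\mathbb ES^\circ\preceq(1+\varepsilon)F$. A quadratic form with symmetric matrix $M$ in a centred Gaussian vector of covariance $\Sigma$ has variance $2\|\Sigma^{1/2}M\Sigma^{1/2}\|^2$. This is monotone in $\Sigma$, because $\Sigma\preceq\Sigma'$ means that $\Sigma^{1/2}$ is a contraction times $\Sigma'^{1/2}$. Comparing each entry of $S^\circ$ with the case of independent rows gives
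$$\mathbb E\|S^\circ-\mathbb ES^\circ\|^2\le(1+\varepsilon)^2\,\frac{(\operatorname{tr}F)^2+\|F\|^2}k.$$
Since $\|W^\circ\|^2=O_P(k\operatorname{tr}F)$, it follows from (11) that
$$\|S-\mathbb ES^\circ\|=O_P\Big(\frac{\operatorname{tr}F}{\sqrt k}+\sqrt{\frac{\mathcal E\operatorname{tr}F}k}+\frac{\mathcal E}k\Big)=o_P(\mathcal E/\ell).$$
Parts (i), (ii) and (iv) of Lemma 7 now give
$$\psi(S,g(v))\le\Psi+o_P(\mathcal E). \tag{14}$$

By (12)–(14), the left side of (4) exceeds its right side by at least $\mathcal E-\Psi-o_P(\mathcal E)$. Since $\mathcal E-\Psi\ge\eta\mathcal E/(1+\eta)$, this is positive with probability tending to one. ∎

### A.6 The lower limit: proof of Theorem 3(b)

Now write $F=F_n$, $\ell=\log n$ and $\Psi=\psi(F,\ell)$. Choose $m=\lfloor n/\ell\rfloor$ distinct even integers $\nu_1,\dots,\nu_m$ in $[n,n+2m]$. They are below $N$ for large $n$. By (2) and Lemma 7, $\psi(F_{\nu_l},\log\nu_l)\le(1+o(1))\Psi$ uniformly in $l$.

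**Reduction to independent blocks.** By (2) and Lemma 5(b), there is $\rho\le1$ with $\rho\to1$ such that the mean-removed noise has the law of
$$\sum_{l=1}^m\Phi_{\nu_l}Y_l+X'.$$
Here $X',Y_1,\dots,Y_m$ are independent, and each $Y_l$ has two independent $\mathcal N(0,\rho F)$ rows. Adding $\Phi_{\nu_l}A$ only replaces $Y_l$ by $Y_l+A$. Any test is therefore a randomised test based on $Y_1,\dots,Y_m$.

**A random oscillation.** Work in the eigenbasis of $F$, omitting zero eigenvalues. Let $u$ attain $\Psi$ in (3), and put $\theta=1-\eta/2$. Call $i$ *large* if $u_i>\sqrt\ell$ and *small* otherwise. Choose $l$ uniformly and, independently, set
$$A_{ai}=\sqrt{\theta\rho\lambda_iu_i}\;\zeta_{ai},\qquad a=1,2.$$
Here $\zeta_{ai}=1$ for large $i$, and the other $\zeta_{ai}$ are independent standard normal variables.

The energy has mean $\theta\rho\Psi$. Its variance is at most
$$4\sum_{\rm small}\lambda_i^2u_i^2\le2\sqrt\ell\,\|F\|_{\rm op}\Psi\le\Psi^2/\sqrt\ell.$$
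The energy condition in (b) thus holds with probability tending to one.

**Its likelihood ratio.** After division by $\sqrt{\rho\lambda_i}$, the coordinates of the chosen block are independent. They are $\mathcal N(0,1+\theta u_i)$ for small $i$ and $\mathcal N(\sqrt{\theta u_i},1)$ for large $i$. Let $\Lambda$ be the log likelihood ratio of this block against noise. Under the alternative,
$$\mathbb E\Lambda=\sum_{\rm small}g(\theta u_i)+\theta\sum_{\rm large}u_i\le(\theta+o(1))\,\ell,$$
$$\operatorname{Var}\Lambda=\theta^2\sum_{\rm small}u_i^2+2\theta\sum_{\rm large}u_i=O(\ell^{3/2}).$$
These bounds use $\sum g(u_i)\le\ell$, the inequalities $g(\theta u)\le\theta g(u)$ and $u^2\le2(1+u)g(u)$, and the fact that $u/g(u)\to1$ as $u\to\infty$. With $\theta'=(1+\theta)/2$, Chebyshev's inequality shows that $\Lambda\le\theta'\ell$ with probability tending to one under the alternative.

Let $\Lambda_l$ be $\Lambda$ evaluated on block $l$. The likelihood ratio of the whole mixture, and its truncation, are
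$$\mathcal L=\frac1m\sum_le^{\Lambda_l},\qquad\tilde{\mathcal L}=\frac1m\sum_le^{\Lambda_l}\mathbf 1\{\Lambda_l\le\theta'\ell\}.$$
Under the null hypothesis, $\mathbb E\tilde{\mathcal L}\to1$ by the preceding paragraph, and independence gives $\operatorname{Var}\tilde{\mathcal L}\le n^{\theta'}/m\to0$. Since $\mathcal L\ge\tilde{\mathcal L}$ and $\mathbb E\mathcal L=1$, it follows that $\mathbb E|\mathcal L-1|\to0$.

Every level $\alpha$ test therefore has average power at most $\alpha+o(1)$ against this random oscillation. Conditioning on the energy requirement changes that average by $o(1)$. Some oscillation meeting the requirement is hence detected with probability at most $\alpha+o(1)$. ∎
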